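\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\ud{\overline{d}}
\def\eps{\varepsilon}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lemma}[thm]{\bf Lemma}
\newtheorem{prop}[thm]{\bf Proposition}
\theoremstyle{definition}
\newtheorem{examp}[thm]{Example}

\title[Sharp bounds for iterated linear operations]{Sharp bounds for iterated
linear operations\\ on sets of positive upper density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hegyv\'ari, Hennecart and Plagne showed that composing operations
$X\mapsto aX-bX$, with coprime $a,b\le L$, makes a set of integers of upper
density $1/\beta$ periodic within $O(\log\beta+L)$ steps and produces only
finitely many sets. For $\beta,L\ge3$ we prove that the optimal number of steps
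is $\log_2(\beta+L\sqrt{\log L})+O(1)$ and that the largest possible number of
sets has order $\beta L^2\log L$. We also bound the modulus linearly in $\beta$.
\end{abstract}

\maketitle

\section{\bf Introduction}

For positive integers $a$ and $b$, the {\em linear operation} $\Gamma_{a,b}$
acts on the subsets of an Abelian group by
$$
\Gamma_{a,b}(X)=aX-bX=\{ax-bx'\mid x,x'\in X\}.
$$
A sequence of couples $(a_j,b_j)_{j\ge1}$ defines the iterates $\Gamma_0(X)=X$
and $\Gamma_k(X)=\Gamma_{a_k,b_k}(\Gamma_{k-1}(X))$. Given an integer $L\ge2$,
we call the sequence {\em $L$-admissible} if $a_j,b_j\le L$ and
$\gcd(a_j,b_j)=1$ for all $j$. We study the iterates of a set $A\subset\Z$ with
$$
\ud(A):=\limsup_{n\to\infty}\frac{|A\cap[1,n]|}{n}\ge\frac1\beta .
$$

The model case is that of difference sets. For $\beta\ge2$, Stewart and Tijdeman
\cite{ST} showed that the iterated positive difference sets of $A\subset\N$ stop
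changing after at most $2\log_2\beta$ steps. Ruzsa \cite{R} lowered this to
$2+\log_2(\beta-1)$.

General compositions were introduced by Hegyv\'ari, Hennecart and Plagne
\cite{HHP}. Call $X\subset\Z$ {\em fully periodic} modulo $g\ge1$ if $X+g=X$.
Their main result \cite[Theorem 6.1]{HHP} says that, for an $L$-admissible
sequence, $\Gamma_k(A)$ is fully periodic modulo some $g\le L^{K+1}$ once
$k\ge K=\lfloor c(\log_2\beta+L)\rfloor$, where $c$ is a large constant, and that
there are at most $K+g^3L^2$ distinct iterates. For fixed $L$, they leave the
largest possible number of iterates between a multiple of $\log\beta$ and a power
of $\beta$ \cite[Section 7]{HHP}. Related work on sums of dilates of dense sets,
such as \cite{BR,GLL}, produces Bohr sets rather than periodicity, and we know of
no later improvement of these bounds.

Let $K(\beta,L)$ be the least $k$ such that $\Gamma_k(A)$ is fully periodic for
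all $A$ with $\ud(A)\ge1/\beta$ and all $L$-admissible sequences. Let
$f(\beta,L)$ be the largest number of distinct sets $\Gamma_k(A)$, $k\ge0$, under
the same conditions. We shall prove that
\begin{align}
K(\beta,L)&=\log_2\big(\beta+L\sqrt{\log L}\big)+O(1)&&(\beta,L\ge2),\label{eqK}\\
f(\beta,L)&\asymp\beta L^2\log L&&(\beta,L\ge3).\label{eqf}
\end{align}

Throughout, logarithms are in base $2$ and implied constants are absolute. We
write $\|z\|$ for the distance from $z$ to $\Z$, and $\T_q$ for the subgroup of
order $q$ of $\Q/\Z$. A subset of a finite group is {\em aperiodic} if no nonzero
translation preserves it. Every summand of an aperiodic sumset is aperiodic.

\section{\bf First observations and outline of the paper}

Expanding the composition as in \cite[Lemma 3.3]{HHP}, we get
$$
\Gamma_k(X)=\sum_{J\subset[1,k]}c_JX,\qquad
c_J=(-1)^{|J|}\prod_{i\notin J}a_i\prod_{j\in J}b_j .
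$$
In particular the operations commute. We regard the sets $J$ as the vertices of
the $k$-dimensional cube. Half of the $c_J$ are positive, and for adjacent
vertices $J,J'$ we have
\begin{equation}\label{edge}
uc_J+u'c_{J'}=0\quad\text{for some integers }1\le u,u'\le L.
\end{equation}
For a set $F$ of vertices, $\partial F$ denotes the set of vertices outside $F$
that have a neighbour in $F$, and we put
$$
X(F)=\sum_{J\in F}c_JX,\qquad \sigma(F)=\gcd(c_J: J\in F).
$$

Call $W\subset\Z$ {\em primitive} if $0\in W$ and $\gcd(W)=1$. The iterates of a
primitive set are primitive. If $\ud(A)\ge1/\beta$, we can write
$A=x_0+\Delta W$ with $W$ primitive and $\ud(W)\ge\Delta/\beta$. Then
\begin{equation}\label{normal}
\Gamma_k(A)=x_0\prod_{j\le k}(a_j-b_j)+\Delta\,\Gamma_k(W).
\end{equation}
If $X+g\subset X$ and $\gcd(a,b)=1$, then $aX-bX$ is fully periodic modulo $g$,
because $a\N-b\N=\Z$. So once an iterate is fully periodic, all later ones are,
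and each least period divides the previous one.

The argument of \cite{HHP} looks for a value that is repeated many times among
the $c_J$. We look instead for a set $F$ with $W(F)=\sigma(F)\Z$, which makes
$\Gamma_k(W)$ fully periodic modulo $\sigma(F)$. Two things can prevent this
equality: the coefficients may differ too much in size to cancel, or almost all
of them may share an extra divisor. In both cases \eqref{edge} leads to a set of
vertices whose boundary has size $O(L)$. On the other hand, a set containing
between a tenth and nine tenths of the cube has boundary $\gg2^k/\sqrt k$. This
comparison explains the term $L\sqrt{\log L}$.

Section \ref{S3} gives the lower bounds in \eqref{eqK} and \eqref{eqf}. Section
\ref{S4} collects the tools, and Section \ref{S5} treats linear operations on
residues. The main result, Theorem \ref{main}, is stated and proved in Section
\ref{S5b}. It contains the upper bounds and the estimates for the modulus.

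\section{\bf Obstructions to periodicity and stability}\label{S3}

\begin{thm}\label{lower}
{\rm(i)} For $\beta,L\ge2$ we have
$K(\beta,L)\ge\log(\beta+L\sqrt{\log L})-O(1)$.

{\rm(ii)} For $\beta,L\ge3$ we have $f(\beta,L)\gg\beta L^2\log L$. Moreover it
can happen that all the $\Gamma_k(A)$, $k\ge1$, have least period $\gg\beta L^2$.
\end{thm}

\begin{proof}
(i) Let $N=\lfloor\beta\rfloor$ and $A=N\N\cup\{1\}$, and let all couples be
$(1,1)$. If $2\le2^k<N$, then $\Gamma_k(A)$ meets exactly the classes
$-2^{k-1},\dots,2^{k-1}$ modulo $N$. The last class is reached only when all the
positive summands equal $1$, so its intersection with $\Gamma_k(A)$ is bounded
above. Hence $\Gamma_k(A)$ is not fully periodic, and
$K(\beta,L)\ge\log\beta-O(1)$.

Next let $A=\N\cap\bigcup_{i\ge1}[i!,2\cdot i!]$, a set of the kind used in
\cite[Example 3.5]{HHP}, with $\ud(A)\ge1/2$. Let all couples be $(L,1)$ and
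suppose that $2^k/\sqrt k\le L/10$. The coefficient $(-1)^{k-e}L^e$ occurs
$\binom ke\le L/10$ times. Consider $z=\sum c_Jx_J$ with $x_J\in A$. Let $i$ be
the index of the last interval containing some $x_J$, and let $L^e$ be the
largest $|c_J|$ with $x_J$ in this interval. For large $i$,
$$
2(L+1)^k\,i!\ge|z|\ge L^e\,i!-\frac L5\,i!\sum_{e'<e}L^{e'}-2(L+1)^k(i-1)!
\ge\frac{i!}2 .
$$
Thus $\Gamma_k(A)$ has unbounded gaps. This gives
$K(\beta,L)\ge\log(L\sqrt{\log L})-O(1)$.

(ii) If $L$ is bounded, take $A=1+3^m\N$ with $3^m\le\beta<3^{m+1}$, and repeat
the couple $(3,1)$. The sets $\Gamma_k(A)=2^k+3^m\Z$ take $2\cdot3^{m-1}$ values.

Now let $L$ be large. Choose $n\equiv4\pmod{60}$, $n'\equiv1\pmod{20}$ and
$m\ge0$ maximal subject to $2^n\le L$, $b:=3^{n'}\le L$ and $3\cdot5^m\le\beta$.
We work in the ring $G=\Z/2^n\Z\times\Z/b\Z\times\Z/5^m\Z$. The integer
$\lambda=2^n-b$ is congruent to $5$ modulo $8$, to $7$ modulo $9$ and to $13$
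modulo $25$. It is therefore a unit of $G$ of order at least
$2^{n-2}3^{n'-1}5^{m-1}\gg\beta L^2$.

For $n/2\le j<n$, say that $U\subset G$ has {\em type} $j$ if
$$
U=(P\cup\{z\})\times\big((\Z/b\Z)\setminus\{x\}\big)\times\{y\},
$$
where $(z,x,y)$ is a unit, $P$ is a union of classes modulo $2^j$ which contains
the even residues but not $z$, and the odd elements of $P$ are congruent to $z$
modulo $2^{n/2}$. Such a set also has every larger type. It is aperiodic and it
determines $(z,x,y)$, since $z$ is the only element of the first factor that
leaves this factor when $2^{n-1}$ is added.

On a set of type $j$, the operation $\Gamma_{2^n,b}$ is multiplication by
$\lambda$. Repeating it gives $\gg\beta L^2$ distinct sets of the same type and
size. If $j\le n-2$ is even, then $2^j-b$ is a unit and
$2^j(P\cup\{z\})=2^{j+1}\Z\cup\{2^jz\}$ modulo $2^n$. So $\Gamma_{2^j,b}$ turns
the first factor into
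$$
(-bP)\cup(-bz+2^{j+1}\Z)\cup\{(2^j-b)z\},
$$
and $\Gamma_{2^j,b}(U)$ is a strictly larger set of type $j+1$.

Start with $P$ equal to the set of even residues and $z=x=y=1$. The positive
integers with image in $U$ form a set $A$ of density at least $1/\beta$, whose
iterates are the preimages of those of $U$. Apply $\Gamma_{2^j,b}$ for the even
$j\in[n/2,n-2]$ in increasing order, with a full cycle of $\Gamma_{2^n,b}$ after
each. This gives $\gg n\beta L^2$ distinct iterates, all of least period
$|G|\gg\beta L^2$.
\end{proof}

At the time \eqref{eqK}, the modulus may still be much larger than $\beta L^2$.

\begin{examp}\label{bigmod}
Let $p\in[L/2,L]$ be prime and repeat the couple $(p,1)$. Let $A$ consist of the
positive integers congruent to $0$ modulo $p$ or to $1$ modulo $p^h$, so that
$\ud(A)\ge1/L$. Suppose that $1\le h\le k$ and $\binom ki\le p-2$ for all $i<h$.
The set $\Gamma_k(A)$ is fully periodic modulo $p^h$ and contains $z=\sum c_J$.
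For another element $z'=\sum c_Jx_J$, let $n_i$ count the $J$ with $|c_J|=p^i$
and $p\mid x_J$. If $i<h$ and $n_0=\dots=n_{i-1}=0$, then
$z-z'\equiv(-1)^{k-i}n_ip^i\pmod{p^{i+1}}$. Hence the elements
$z'\equiv z\pmod{p^{h-1}}$ occupy at most $\binom k{h-1}+1<p$ classes modulo
$p^h$, and the least period is $p^h$. For large $L$ and $k\asymp\log L$ we may
take $h\gg\log L$, so the least period is at least $L^{c\log L}$ with $c>0$.
\end{examp}

\section{\bf Additive and combinatorial tools}\label{S4}

We use three known results. For the first, see \cite[Theorem 5.5]{TV}. The second
is a case of \cite[Corollary 5.2]{SV}, in the form stated in
\cite[Theorem 3]{Lev}. The third is a standard consequence of the vertex
isoperimetric theorem of \cite{H}.

\begin{lemma}[Kneser]\label{kneser}
If $B_1,\dots,B_n$ are nonempty subsets of a finite Abelian group whose sum is
aperiodic, then $|B_1+\dots+B_n|>\sum(|B_i|-1)$.
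\end{lemma}

\begin{lemma}[Szemer\'edi--Vu]\label{sv}
There are absolute constants $C',c'>0$ with the following property. If
$B_1,\dots,B_m\subset[0,l]$ are sets of at least $n\ge2$ integers each and
$m>C'l/n$, then $B_1+\dots+B_m$ contains an arithmetic progression with at least
$c'mn+1$ terms.
\end{lemma}

\begin{lemma}[Harper]\label{harper}
If $B$ is a set of vertices of the $k$-dimensional cube and
$0.1\le|B|/2^k\le0.9$, then $|\partial B|\gg2^k/\sqrt k$.
\end{lemma}

The next lemma extends \cite[Proposition 5.3(ii)]{HHP} to several summands, by
the same decomposition into cosets.

\begin{lemma}\label{gcd}
If $U\subset\Z/q\Z$ and $\gcd(c_1,\dots,c_n,q)=1$, then
$|c_1U+\dots+c_nU|\ge|U|$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being clear. Write $q=q_1q_2$, where
$q_1$ is the largest divisor of $q$ prime to $c_1$. Then $\gcd(q_1,q_2)=1$ and
$\gcd(c_2,\dots,c_n,q_2)=1$. Suppose that $U$ meets $r\ge1$ classes modulo $q_2$.
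One of them contains a set $U_0\subset U$ with $|U_0|\ge|U|/r$. The set $c_1U_0$
has $|U_0|$ elements and lies in one class modulo $q_2$. By induction,
$c_2U+\dots+c_nU$ meets at least $r$ such classes, and the result follows.
\end{proof}

Call $U\subset\Z$ {\em $\beta$-rich} if it is primitive and meets at least
$q/\beta$ classes modulo $q$ for every $q$. A primitive set with
$\ud(U)\ge1/\beta$ is $\beta$-rich. By Lemma \ref{gcd}, if $U$ is $\beta$-rich
then so is $\sigma(F)^{-1}U(F)$ for every nonempty $F$. For $\theta\in\Q/\Z$ put
$$
|\theta|_U=\max_{y\in U-U}\|\theta y\|.
$$
This function is subadditive, and $|n\theta|_U=|n|\,|\theta|_U$ whenever the
right-hand side is at most $1/2$. For primitive $U$ it vanishes only at $0$.

\begin{lemma}\label{spec}
Let $U$ be $\beta$-rich and let $Q\ge\max(2\beta,2^{14})$.

{\rm(i)} If $\theta\ne0$, then $|\theta|_U\ge1/\ord\theta$ and
$|\theta|_U\ge1/(16\beta)$.

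{\rm(ii)} If $\theta,\theta'\ne0$ and $|\theta|_U,|\theta'|_U\le Q^{-0.8}$, then
$\gcd(\ord\theta,\ord\theta')\ge Q^{0.3}$.

{\rm(iii)} Let $\theta_1$ minimize $|\cdot|_U$ on $\T_q\setminus\{0\}$. Every
$\theta\in\T_q$ with $|\theta|_U\le Q^{-0.8}$ equals $n\theta_1$ for an integer
$n$ with $|n|\,|\theta_1|_U=|\theta|_U$.
\end{lemma}

\begin{proof}
If $\theta\in\T_q$ and $|\theta|_U\le1/8$, the mean of $e^{2\pi i\theta u}$ over
the image of $U$ in $\Z/q\Z$ has modulus at least $2^{-1/2}$. By Parseval's
identity there are at most $2\beta$ such $\theta$. As $q$ is arbitrary, at most
$2\beta$ elements of $\Q/\Z$ satisfy $|\theta|_U\le1/8$.

(i) The first bound holds because $|\theta|_U$ is a nonzero multiple of
$1/\ord\theta$. The second holds because the elements $n\theta$ with
$0\le n\le1/(8|\theta|_U)$ are distinct.

(ii) There are more than $Q$ couples of integers $0\le u,u'\le Q^{1/2}$, and each
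has $|u\theta-u'\theta'|_U\le2Q^{-0.3}\le1/8$. Two of them give the same element.
Hence $u\theta=u'\theta'$ for some $(u,u')\ne(0,0)$ with $|u|,|u'|\le Q^{1/2}$.
Since $|u|\,|\theta|_U=|u'|\,|\theta'|_U$, both $u$ and $u'$ are nonzero and
$0<|u\theta|_U\le Q^{-0.3}$. By (i), the order of $u\theta$ is at least
$Q^{0.3}$, and it divides both $\ord\theta$ and $\ord\theta'$.

(iii) Let $\theta\ne0$ and take $\theta'=\theta_1$ above. For $y\in U-U$, let
$\phi(y)$ and $\phi_1(y)$ be the representatives of $\theta y$ and $\theta_1y$
nearest to $0$. The numbers $u\phi(y)$ and $u'\phi_1(y)$ are congruent modulo $1$
and less than $1/2$ in modulus. So $\phi=t\phi_1$ with $t=u'/u$. If $n$ is an
integer nearest to $t$, then
$|\theta-n\theta_1|_U=|t-n|\,|\theta_1|_U<|\theta_1|_U$. By minimality,
$\theta=n\theta_1$ and $t=n$.
\end{proof}

\begin{lemma}\label{gain}
If $a,b\le L$ are coprime, then
$|\theta|_{aU-bU}\ge\min\big(1/(4L),(a+b)|\theta|_U\big)$.
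\end{lemma}

\begin{proof}
Suppose that the left-hand side is less than $1/(4L)$, and lift $\theta$ to $\R$.
For $y\in U-U$, the numbers $ay$, $by$ and $(a+b)y$ are differences of elements of
$aU-bU$. Write $a\theta y=m+e$ and $b\theta y=m'+e'$ with $m,m'\in\Z$ and
$|e|,|e'|<1/(4L)$. The integer $bm-am'=ae'-be$ must vanish, so $m=an$ and $m'=bn$
for some integer $n$. Hence
$\|(a+b)\theta y\|=|e+e'|=(a+b)|\theta y-n|\ge(a+b)\|\theta y\|$.
\end{proof}

A set $D$ of vertices is {\em dissociated} if the sums $\sum_{J\in D'}c_J$,
$D'\subset D$, are distinct. If $|c_J|\le2^{k^2}$ and $k\ge2$, counting these sums
gives $|D|\le2k^2$. A {\em block sequence} in $F$ is a sequence of nonempty sets
$D_1,\dots,D_M$ in which $D_i$ is a maximal dissociated subset of
$F\setminus(D_1\cup\dots\cup D_{i-1})$. For $J$ in the latter set, maximality shows
that $c_J$ is a combination of the $c_I$, $I\in D_i$, with coefficients $0,\pm1$.
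Therefore
\begin{equation}\label{span}
\sigma(D_i)\mid c_J\qquad\text{and}\qquad c_J(U-U)\subset U(D_i)-U(D_i).
\end{equation}
Blocks will be our substitute for repeated coefficients. The following lemma
combines them with Bogolyubov's Fourier argument and with a selection of
dissociated characters in the manner of Chang (see \cite[Chapter 4]{TV} for both).

\begin{lemma}\label{bohr}
Let $D_1,\dots,D_M$ be a block sequence with union $E$, such that $|D_M|\le\rho$
and $\sigma(D_1)=\sigma(D_M)=\sigma$. Let $U\subset\Z$ be nonempty and put
$V=\sigma^{-1}U(D_M)$. Let $q\ge1$, $s=\lfloor\log q\rfloor+1$ and $0<\eps<1$. If
$M\ge2\rho s^3/\eps$, then $\sigma^{-1}U(E)$ contains, modulo $q$, a translate of
$$
\mathcal B=\{z\mid\|\theta z\|\le1/4\text{ for all }\theta\in\T_q
\text{ with }|\theta|_V\le\eps\}.
$$
\end{lemma}

\begin{proof}
For as long as possible, choose $\theta_i\in\T_q$ and $z_i\in V-V$ with
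$\|\theta_iz_i\|>\eps$ and $\|\theta_iz_j\|\le\eps/s$ for all $j<i$. Suppose that
$s$ choices were made. As $2^s>q$, there would be a nontrivial relation
$\sum e_i\theta_i=0$ with $e_i\in\{0,\pm1\}$. Multiplying it by $z_j$, where $j$
is least with $e_j\ne0$, would give $\|\theta_jz_j\|<\eps$. So we stop after $r<s$
choices. Then every $\theta\in\T_q$ with $|\theta|_V>\eps$ has
$\|\theta z_j\|>\eps/s$ for some $j\le r$.

Let $Z=\sum_{j\le r}\sum_{i\le s}(u_{ij}-u'_{ij})z_j$, where the
$u_{ij},u'_{ij}$ are independent uniform integers in $[0,s/\eps)$. The function
$\varphi(\theta)=\mathbb E\,e^{2\pi i\theta Z}$ is nonnegative. Summing a
geometric series shows that $\varphi(\theta)\le4^{-s}<1/q$ if $|\theta|_V>\eps$.
For $z\in\mathcal B$ we obtain
$$
q\,\mathbb P(Z\equiv z\bmod q)=\sum_{\theta\in\T_q}\varphi(\theta)\cos2\pi\theta z
\ge1-\frac{q-1}q>0 .
$$
Thus $z\equiv\sum n_jz_j\pmod q$ for some integers $|n_j|\le s^2/\eps$.

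By \eqref{span}, if $E'$ is a union of any $|D_M|$ blocks, then each $z_j$ is a
difference of two elements of $\sigma^{-1}U(E')$. Assign
$2\lfloor s^2/\eps\rfloor$ such unions to each $j$, all disjoint. It follows that
$\sigma^{-1}U(E)$ contains a translate of the set of all these sums $\sum n_jz_j$.
\end{proof}

\section{\bf Inverse results for linear operations modulo an integer}\label{S5}

We first show that an iterate can be aperiodic modulo $g$ only if $g$ divides
$a_jb_j$ for all but a few $j$.

\begin{lemma}\label{few}
Let $U$ be $\beta$-rich. If $c_1U+\dots+c_nU$ is aperiodic modulo $g$, then at
most $10\beta\log g$ of the $c_i$ are not divisible by $g$.
\end{lemma}

\begin{proof}
Put $m=\lceil4\beta\rceil\le5\beta$ and start with $\sigma=1$. If there is a prime
$p\mid g/\sigma$ such that fewer than $2m\log p$ of the $c_i$ are divisible by
$\sigma$ but not by $\sigma p$, replace $\sigma$ by $\sigma p$ and repeat. If we
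reach $\sigma=g$, the lemma follows.

Otherwise we stop with $q=g/\sigma>1$. Consider the integers $c_i/\sigma$ with
$\sigma\mid c_i$. For each prime $p\mid q$, at least $2m\log p$ of them are prime
to $p$. Distribute them independently and uniformly among $m$ classes. A given
class has no member prime to $p$ with probability at most $p^{-2}$, and
$\sum_pp^{-2}<1/2$. So in some distribution at least $m/2\ge2\beta$ classes have
greatest common divisor prime to $q$.

For such a class, let $B$ be the image in $\Z/q\Z$ of the corresponding sum
$\sum(c_i/\sigma)U$. It contains $0$ and generates $\Z/q\Z$, so $|B|\ge2$. Lemma
\ref{gcd} then gives $|B|-1\ge|B|/2\ge q/(2\beta)$. Multiplication by $\sigma$
embeds the sum of the sets $B$ in $\Z/g\Z$ as a summand of $\sum c_iU$, so this
sum is aperiodic. By Lemma \ref{kneser} it has more than $q$ elements, which is
absurd.
\end{proof}

\begin{prop}\label{inverse}
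Let $U$ be $\beta$-rich and let the couples $(a_j,b_j)$ be coprime. If
$\Gamma_k(U)$ is aperiodic modulo $g$, then at most $10\beta\log g$ sets
$T\subset[1,k]$ satisfy $g\nmid\prod_{j\in T}a_jb_j$.
\end{prop}

\begin{proof}
Let $\mathcal N=\{J\mid g\nmid c_J\}$. For $T$ as in the statement, some prime
power $p^e$ divides $g$ but not $\prod_{j\in T}a_jb_j$. For each $j\notin T$,
choose one of $a_j,b_j$ that is prime to $p$. These choices define a face of the
cube which lies in $\mathcal N$ and has $T$ as its set of directions.

The number $\nu(\mathcal N)$ of direction sets of faces lying in $\mathcal N$ is
at most $|\mathcal N|$. This is the reverse Sauer inequality (see \cite{BoR}).
Indeed, if $\mathcal N_0,\mathcal N_1$ are the two sections along the last
coordinate, then
$\nu(\mathcal N)\le\nu(\mathcal N_0\cup\mathcal N_1)+\nu(\mathcal N_0\cap\mathcal N_1)$,
and induction on $k$ applies. Lemma \ref{few} completes the proof.
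\end{proof}

The steps with $g\mid a_jb_j$ create product sets, as in
\cite[Proposition 5.3]{HHP}. We need to know how often this can change the set
by more than a dilation.

\begin{prop}\label{product}
Let $U_0\subset\Z/g\Z$ be nonempty and let $U_j=\Gamma_{a_j,b_j}(U_{j-1})$, with
coprime couples. At most $\log g$ indices $j$ satisfy both $g\mid a_jb_j$ and
$U_j\ne(a_j-b_j)U_{j-1}$.
\end{prop}

\begin{proof}
A set $\Pi$ of prime divisors of $g$ gives a decomposition $\Z/g\Z=G'\times G''$,
where $G'$ is the $\Pi$-part. Say that $U$ {\em splits} along $\Pi$ if it is the
product of its projections $U'$ and $U''$. Equivalently, for all $x,y\in U$, the
element that agrees with $x$ at the primes in $\Pi$ and with $y$ at the other
primes lies in $U$. The sets $\Pi$ along which $U$ splits therefore form a Boolean
algebra $\mathcal A(U)$. Linear operations act factor by factor on products, so
$\mathcal A(U_{j-1})\subset\mathcal A(U_j)$.

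Suppose that $g\mid ab$, and let $\Pi$ be the set of primes dividing $\gcd(a,g)$.
Then $a$ annihilates $G'$ and $b$ annihilates $G''$, whence
$$
aU-bU=(-bU')\times(aU'')=(a-b)(U'\times U'').
$$
So either $aU-bU=(a-b)U$, or $\Pi$ lies in $\mathcal A(aU-bU)$ but not in
$\mathcal A(U)$. In the second case the number of atoms of the algebra increases.
This number never exceeds the number of prime divisors of $g$.
\end{proof}

\section{\bf Periodicity and stability for sets of positive upper density}\label{S5b}

We can now state the main result. Together with Theorem \ref{lower}, it gives
\eqref{eqK} and \eqref{eqf}.

\begin{thm}\label{main}
There is an absolute constant $C$ with the following property. Let $L\ge2$, let
$(a_j,b_j)_{j\ge1}$ be $L$-admissible, and let $A\subset\Z$ satisfy
$\ud(A)\ge1/\beta$. Then

{\rm(i)} there is a modulus $g\le\beta L^{C\log L}$ such that $\Gamma_k(A)$ is
fully periodic modulo $g$ for all
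$$
k\ge\log_2\big(\beta+L\sqrt{\log L}\big)+C;
$$

{\rm(ii)} for $k\ge C\beta\log L$, the least period of $\Gamma_k(A)$ is at most
$\beta L^2$;

{\rm(iii)} there are at most $C\beta L^2\log L$ distinct sets $\Gamma_k(A)$,
$k\ge0$.
\end{thm}

The bound $\beta L^2$ has the right order by Theorem \ref{lower}(ii). Example
\ref{bigmod} shows that the exponent in (i) cannot be replaced by $o(\log L)$.

We fix a large absolute constant $C_0$, and then an integer $k_0$ that is large in
terms of $C_0$. The main step is the following.

\begin{prop}\label{core}
Let $W$ be primitive with $\ud(W)\ge1/\beta$. Suppose that $k\ge k_0$ and
$2^k\ge C_0\max(\beta,L\sqrt k)$. Then $W(F)=\sigma(F)\Z$ for some nonempty set
$F$ of vertices. In particular $\Gamma_k(W)$ is fully periodic, and its least
period divides one of the $c_J$.
\end{prop}

Put $Q=2^k$. In proving the proposition we may increase $\beta$ and $L$ to the
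real values
$$
\beta=Q/C_0,\qquad L=Q/(C_0\sqrt k),
$$
and we keep these values until that proof is complete. Then $|c_J|\le2^{k^2}$, and
Lemma \ref{harper} gives
\begin{equation}\label{iso}
|\partial B|\ge13L\qquad\text{whenever}\quad0.1Q\le|B|\le0.9Q.
\end{equation}
Since $0\in W$, we have $W(F')\subset W(F)$ for $F'\subset F$. We first find one
complete residue class.

\begin{lemma}\label{class}
If $|F|\ge0.8Q$ and $|\partial F|\le4L$, then there are disjoint sets
$F',F''\subset F$ and a modulus $q\le2^{6k^2}$ such that each of $W(F')$ and
$W(F'')$ contains a full residue class modulo $q$.
\end{lemma}

\begin{proof}
Number the vertices of $F$ so that the moduli of their coefficients are
$w_1\ge w_2\ge\cdots$, and put $\ell=\lceil8L\rceil$. Let $0.1Q\le m\le0.75Q$. By
\eqref{iso}, the boundary of the set of the first $m$ vertices has at least
$9L\ge\ell$ elements in $F$. By \eqref{edge}, their coefficients have modulus at
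least $w_m/L$. Hence
\begin{equation}\label{slow}
w_{m+\ell}\ge w_m/L\qquad(0.1Q\le m\le0.75Q).
\end{equation}

Distribute the vertices with $c_J>0$ cyclically among four classes, following the
numbering, and do the same for those with $c_J<0$. Any $m$ consecutive vertices
then include between $m/4-2$ and $m/4+2$ members of each class. Let $R$ be the
part of the first class with numbers in $[0.1Q,0.8Q]$, and let $S$ be the part of
the second class with numbers in $(0.7Q,0.75Q]$. Thus $Q/100\le|S|\le Q/50$. Put
$w=w_{0.75Q}$ and $T=\sum_{J\in S}|c_J|$.

We claim that every point of $[-T,T]$ is within $w$ of a subset sum of
$(c_J)_{J\in R}$. Take the numbers $|c_J|$, $J\in R$, in increasing order. Those
with index above $0.75Q$ are at most $w$. Each of the others is at most the sum of
its predecessors, by \eqref{slow} and the inequality $\ell/4-2\ge L$. By
induction, consecutive subset sums of these numbers differ by at most $w$. The
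subset sums of the signed $c_J$ form a translate of this set, running from the sum
of the negative terms to the sum of the positive ones. Finally, the range
$[0.1Q,0.7Q]$ contains at least $0.1Q-1$ coefficients of each sign. At least
$Q/50\ge|S|$ of each sign belong to $R$, and in modulus they are at least as large
as those of $S$. This proves the claim.

There are arbitrarily large $x\in W$ with $|W\cap[0,x]|\ge x/(2\beta)$. Take one,
and put $P=\prod_{j\le k}a_jb_j\le2^{2k^2}$. For $J\in S$, the set
$c_J(W\cap[0,x])$ is covered by at most $2|c_J|/w$ intervals of length $wx$, and
by $P/|c_J|$ classes modulo $P$. So it has at least
$n=\lceil wx/(4\beta P)\rceil$ elements lying in one interval and one class. After
translation and division by $P$, these form a subset of $[0,l]$, where
$l=\lfloor wx/P\rfloor\le4\beta n$.

Since $|S|\ge C_0\beta/100$, Lemma \ref{sv} applies to these subsets. The
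progression that it gives lies in $[0,|S|l]$, so its difference is at most
$4\beta/c'\le Q$. Returning to the original scale, we find in $W(S)\cap[-Tx,Tx]$ a
progression of difference at most $PQ\le2^{3k^2}$ whose ends are at least
$c'|S|nP\ge4wx$ apart.

As $0,x\in W$, the set $W(R)$ contains $x$ times every subset sum of
$(c_J)_{J\in R}$. By the claim, adding one of these moves the midpoint of the
progression to within $wx$ of $0$. Hence $W(R\cup S)$ contains all the elements in
$[-wx,wx]$ of a class with modulus at most $2^{3k^2}$. There are finitely many
such classes, so one of them occurs for arbitrarily large $x$ and lies entirely in
$W(R\cup S)$.

Take $F'=R\cup S$, construct $F''$ in the same way from the third and fourth
classes, and let $q$ be the product of the two moduli.
\end{proof}

\begin{proof}[Proof of Proposition \ref{core}]
Suppose that $W(F)\ne\sigma(F)\Z$ for every nonempty $F$. We construct sets
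$F_0\supset F_1\supset\cdots$, starting with the whole cube, such that
$\sigma(F_{t+1})$ is a proper multiple of $\sigma(F_t)$ and
\begin{equation}\label{inv}
|F_t|>0.9Q,\qquad|\partial F_t|\le3L.
\end{equation}
Since $2^t\le\sigma(F_t)\le2^{k^2}$, we always have $t\le k^2$. So we reach a
contradiction if the construction can always be continued.

\smallskip
{\em Step 1: definition of $F_{t+1}$.}
Put $\sigma=\sigma(F_t)$, $M=\lceil Q^{0.85}\rceil$ and $\eps=Q^{-0.8}$. Take a
block sequence $D_1,\dots,D_M$ in $F_t$, with union $E_t$, and let
$F^*=F_t\setminus E_t$. As $k\ge k_0$,
\begin{equation}\label{exc}
|E_0\cup\dots\cup E_t|\le(k^2+1)\cdot2k^2M\le L.
\end{equation}
If $\sigma(F^*)\ne\sigma$, put $F_{t+1}=F^*$.

Otherwise call $t$ {\em critical}. By \eqref{span}, all the blocks then have
greatest common divisor $\sigma$, and $V=\sigma^{-1}W(D_M)$ is $\beta$-rich. Since
$\partial F^*\subset\partial F_t\cup E_t$, Lemma \ref{class} applies to $F^*$ and
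gives $F',F''$ and $q$. Both $\sigma^{-1}W(F')$ and $\sigma^{-1}W(F'')$ contain a
full class modulo $q$. As $\sigma^{-1}W(F_t)\ne\Z$, it follows that
\begin{equation}\label{miss}
\text{neither }\sigma^{-1}W(F_t\setminus F')\text{ nor }
\sigma^{-1}W(F_t\setminus F'')\text{ covers }\Z/q\Z.
\end{equation}

Lemma \ref{bohr} applies with $\rho=2k^2$ and $s\le6k^2+1$. By \eqref{miss}, the
set $\mathcal B$ is not all of $\Z$. So a minimizer $\theta_1$ of $|\cdot|_V$ on
$\T_q\setminus\{0\}$ exists and has $\eps_1:=|\theta_1|_V\le\eps$. By Lemma
\ref{spec}(iii), $\mathcal B$ contains every $z$ with $\|\theta_1z\|\le\eps_1$.
For $J\in F^*$ put
$$
\psi_J=(c_J/\sigma)\theta_1,\qquad\gamma_J=|\psi_J|_W .
$$
By \eqref{span}, $\gamma_J\le\eps_1$. We claim that
\begin{equation}\label{weight}
\sum_{J\in F^*}\gamma_J<2 .
\end{equation}
If not, the sum over one of $F^*\setminus F'$ and $F^*\setminus F''$, say the
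first, is at least $1$. The image of $(c_J/\sigma)W$ under $z\mapsto\theta_1z$
contains two points that differ by $\gamma_J$. So the image of
$\sigma^{-1}W(F^*\setminus F')$ comes within $\eps_1$ of every point of $\R/\Z$.
Adding the translate of $\mathcal B$ that $\sigma^{-1}W(E_t)$ contains modulo $q$,
we cover $\Z/q\Z$. This contradicts \eqref{miss} and proves \eqref{weight}.

Now put $X_t=\{J\in F^*\mid\psi_J\ne0\}$ and $F_{t+1}=F^*\setminus X_t$. By
\eqref{weight} and Lemma \ref{spec}(i), $|X_t|\le32\beta$. The number
$\sigma(F_{t+1})$ is divisible by $\sigma\ord\theta_1$, so it is a proper multiple
of $\sigma$. In particular $X_t\ne\varnothing$.

\smallskip
{\em Step 2: if $t<t'$ are critical, then no $J\in X_t$ is adjacent to a vertex
$J'\in F_{t'+1}$.}
Let $N$ be the order of the element $\psi_J$ from stage $t$, and let $N'$ be the
order of one of the nonzero elements $\psi_I$ from stage $t'$. Both elements have
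$|\cdot|_W\le\eps$. Lemma \ref{spec}, applied to $W$, gives $N\ge Q^{0.8}$ and
$e:=\gcd(N,N')\ge Q^{0.3}$.

Choose a real $\xi$ such that $\sigma(F_t)\xi$ represents the element $\theta_1$
of stage $t$. Then $c_J\xi=h/N$ with $\gcd(h,N)=1$. Also $c_I\xi\in\Z$ for all
$I\in F_{t+1}$, so $\sigma(F_{t'})\xi\in\Z$. By the definition of $F_{t'+1}$, the
integer $c_{J'}/\sigma(F_{t'})$ is divisible by $N'$. Therefore
$c_{J'}\xi\in N'\Z$. If $J$ and $J'$ were adjacent, \eqref{edge} would give
$NN'\mid uh$ with $1\le u\le L$. As $Ne$ is prime to $h$, we would get
$u\ge Ne\ge Q^{1.1}>L$, which is impossible.

\smallskip
{\em Step 3: $F_{t+1}$ satisfies \eqref{inv}.}
By Step 2, a vertex $J\in\partial F_{t+1}$ outside $E_0\cup\dots\cup E_t$ lies in
$X_\tau$, where $\tau$ is the last critical index up to $t$. It has a neighbour in
$F_{\tau+1}$. By \eqref{edge}, the nonzero element $\psi_J$ of stage $\tau$ has
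order at most $L$, so $\gamma_J\ge1/L$. By \eqref{weight} there are fewer than
$2L$ such vertices. With \eqref{exc}, this gives $|\partial F_{t+1}|\le3L$.
Moreover $|F_{t+1}|\ge|F_t|-L-32\beta\ge0.8Q$, and now \eqref{iso} forces
$|F_{t+1}|>0.9Q$.
\end{proof}

We return to the original values of $\beta$ and $L$, and reduce the modulus.

\begin{lemma}\label{modulus}
Under the hypotheses of Proposition \ref{core}, the least period $g$ of
$\Gamma_k(W)$ satisfies $g\le(kL)^{O(\log L)}$.
\end{lemma}

\begin{proof}
Let $h=\lceil C_1\log(kL)\rceil$, where $C_1$ is a large constant. It is enough to
show that $g\le L^{2h}$. If at most $2h$ of the first $k$ couples differ from
$(1,1)$, this holds because $g$ divides some $c_J$. Otherwise reorder them so that
the first $2h$ differ from $(1,1)$. Write $\Gamma_k(W)=\Gamma_h(U)$, where $U$ is
obtained from $W$ by the operations with $h<j\le k$. For these,
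$\prod(a_j+b_j)\ge3^h2^{k-2h}\ge(3/4)^h\beta$. Lemmas \ref{spec}(i) and \ref{gain}
show that
$$
|\theta|_U>\eps:=(3/4)^h/20\qquad\text{for all }\theta\ne0 .
$$

From now on we use the cube and the coefficients of $\Gamma_h$, which have modulus
at most $L^h\le2^{h^2}$. Exhaust this cube by a block sequence. It has at least
$2^h/(2h^2)$ blocks, and by \eqref{span} their greatest common divisors form a
divisor chain with at most $2h^2$ distinct values. So some $M\ge2^h/(4h^4)$
consecutive blocks, with union $E$, have the same greatest common divisor
$\sigma$.

Apply Lemma \ref{bohr} to these blocks with $q=g$, $\rho=2h^2$ and
$s\le k\log L+1$. Its hypothesis follows from $(3/2)^h\ge320h^6s^3$, which holds
for large $C_1$. If $\theta\ne0$, then $(c_J/\sigma)\theta\ne0$ for some $J$ in the
last block, so $|\theta|_V\ge|(c_J/\sigma)\theta|_U>\eps$. Hence $\mathcal B=\Z$
and $U(E)+g\Z=\sigma\Z+g\Z$. Thus $\sigma$ is a period of $\Gamma_k(W)$, and
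$g\le\sigma\le L^h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $A=x_0+\Delta W$ as in \eqref{normal}. Put $\beta'=\beta/\Delta\ge1$ and
$W_k=\Gamma_k(W)$.

(i) Let $k_1$ be the least $k\ge k_0$ with $2^k\ge C_0\max(\beta',L\sqrt k)$. Since
$2^k/\sqrt k$ is increasing,
$$
k_1\le\log\big(\beta'+L\sqrt{\log L}\big)+O(1).
$$
By Proposition \ref{core}, $W_k$ is fully periodic for $k\ge k_1$. Let $g_k$ be its
least period. Then $g_{k+1}\mid g_k$, and $\Gamma_k(A)$ has least period
$\Delta g_k$. Lemma \ref{modulus} gives $g_{k_1}\le(k_1L)^u$ with
$1\le u\ll\log L$. As $k_1/u\le2^{k_1/u}$, we obtain
$$
\Delta g_{k_1}\le\Delta\,2^{k_1}(uL)^u\le\beta L^{O(\log L)}.
$$

(ii) Suppose that $k\ge k_1$ and $g_k>L^2$. Since $g_k\le L^{k_1}$, there is an
integer $1\le h<k$ with $L^{2h}<g_k\le L^{2h+2}$. Every set $T\subset[1,k]$ with
$|T|\le h$ is counted in Proposition \ref{inverse}, and there are at least $hk$ of
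them. So $hk\le10\beta'(2h+2)\log L$, which gives $k\le40\beta'\log L$. Hence there
is $k_2$ with $k_1\le k_2\ll\beta'\log L$ such that $g_k\le L^2$ for all
$k\ge k_2$. This proves (ii).

(iii) Fix a value $g$ taken by $g_k$ for $k\ge k_2$, and consider the interval of
those $k\ge k_2$ with $g_k=g$. By Proposition \ref{inverse} with $|T|=1$, at most
$10\beta'\log g$ steps within this interval have $g\nmid a_jb_j$. By Proposition
\ref{product}, all but at most $\log g$ of the other steps satisfy
$W_j=(a_j-b_j)W_{j-1}+g\Z$. Cutting the interval at the exceptional steps, we
divide it into $O(\beta'\log L)$ runs. In a run that begins at $i$, formula
\eqref{normal} gives
$$
\Gamma_k(A)=\lambda\,\Gamma_i(A)+\Delta g\Z,\qquad
\lambda=\prod_{i<j\le k}(a_j-b_j).
$$
This set depends only on $\lambda$ modulo $\Delta g$, so the run contains at most
$\Delta g$ distinct sets. The values of $g$ form a divisor chain bounded by $L^2$,
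so their sum is at most $2L^2$. The total number of distinct iterates is therefore
at most
$$
k_2+O(\beta'\log L)\cdot2\Delta L^2\ll\beta L^2\log L.\qedhere
$$
\end{proof}

\section{\bf Final remarks}

\begin{enumerate}
\item The condition $L\ge3$ in \eqref{eqf} is necessary, since
$f(\beta,2)\sim\log_2\beta$ as $\beta\to\infty$. The lower bound comes from the
first example in the proof of Theorem \ref{lower}. For the upper bound, Lemma
\ref{modulus} shows that after $\log\beta+O(1)$ steps $W$ has become a primitive
set of period $(\log\beta)^{O(1)}$, hence of density at least
$(\log\beta)^{-O(1)}$. Applying the lemma to this set, we reach the period
$(\log\log\beta)^{O(1)}$ after $O(\log\log\beta)$ more steps. By the proof of
Theorem \ref{main}(ii), a further $(\log\log\beta)^{O(1)}$ steps bring the period
down to at most $4$. As $|a_j-b_j|\le1$, formula \eqref{normal} then leaves only a
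bounded number of sets.

\item The bound on the time in Theorem \ref{main}(i) does not require the couples
to be coprime. Dividing each couple by its greatest common divisor changes
$\Gamma_k(A)$ only by a dilation.

\item Lemma \ref{class} is the only place where we need $W$ to be dense in
intervals $[0,x]$. Elsewhere only its residues matter. We do not know whether
\eqref{eqK} remains true for upper Banach density. We have not tried to optimize
the absolute constants.
\end{enumerate}

\end{document}
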